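\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\tav}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\Delta}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\title{Upper Bounds on Temperature and Bond Chaos\\ in the Ising Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper bounds on chaos in the Gaussian Ising spin glass, on any graph
and at any temperature. The energy of an interface between two replicas is
shown to be centered, with variance at most the number of bonds in the
interface. This rules out a coherent response to temperature. As a result, a
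single quantity, which scales as $L^{d_s/2-\theta}$ in the droplet theory,
bounds the response of the overlap both to a change of the bonds and to a
relative change of the temperature. In two dimensions both chaos exponents
are at most $3/2$, uniformly down to $T=0$, and at most $1+1/(2\nu)$ when $T$
is of order $L^{-1/\nu}$.
\end{abstract}

\section{Introduction}

A small change $\D J$ in the bonds of a spin glass, or $\D T$ in its
temperature, is expected to rearrange the spins beyond a length
\begin{equation}
l_{\D J}\sim(\D J)^{-1/\zeta_J},\qquad l_{\D T}\sim(\D T)^{-1/\zeta_T}.
\end{equation}
The droplet theory \cite{bm,fh} predicts $\zeta_J=\zeta_T=d_s/2-\theta$, where
$d_s$ is the fractal dimension of an interface and $\theta$ is the stiffness
exponent. In two dimensions, ground state computations \cite{kw} put this
number at $0.916$. Ney-Nifle and Young \cite{ny} simulated lattices with
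$L\le10$ and estimated $\zeta_J=1.0\pm0.1$ and $\zeta_T=1.0\pm0.2$. They also
observed that temperature has the smaller amplitude, an effect later analyzed
by Aspelmeier, Bray and Moore \cite{abm}.

Rigorous work has concentrated on showing that chaos occurs. Chatterjee
\cite{ch} proved that the ground state overlap vanishes when
$\D J\gg L^{-1/2}$, so that $\zeta_J\ge1/2$. His method was extended to other
models in Ref.~\cite{cks}, and the underlying spectral bound was improved by a
constant factor in Ref.~\cite{bg}. We have found no matching results on the
other side, beyond elementary estimates that deteriorate as $T\to0$. For
temperature there is a specific obstacle. A change of $T$ rescales all the
couplings together, so its effect on an interface of $m$ bonds could be of
order $m$. The droplet theory \emph{assumes} that the contributions have
random signs and add up to $\sqrt m$.

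Here we prove that they add up to at most $\sqrt m$, and we derive the
consequences for chaos. Our main results are these:
\begin{enumerate}
\item On every class of interfaces, a relative temperature change $\D T/T$
alters the relative weights of states by no more, in mean square and to first
order, than a bond change of the same size (Theorem~\ref{t1}).
\item The Bray--Moore quantity, defined exactly in Eq.~(\ref{s}), bounds the
response of spin correlations to both perturbations (Theorem~\ref{t2}).
\item With no scaling assumption, the overlap in $d$ dimensions is stable
under either perturbation below $L^{-(d+1)/2}$, up to a logarithm, at all
temperatures including $T=0$. In the two-dimensional critical region,
$\zeta_J,\zeta_T\le1+1/(2\nu)$ (Theorem~\ref{t3}).
\end{enumerate}
These are upper bounds. We do not prove that the two exponents are equal, and
we do not determine their value.

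The proofs use the log-concavity of the disorder conditioned on sampled spin
configurations. This idea is not ours. It appears in recent work
\cite{al,bmo,chi}, where it gives, among other things, the concavity of the
free energy in $\beta^2$. Boursier and Mourrat \cite{bmo} combine it with the
Brascamp--Lieb inequality, and a two-replica version with vanishing
conditional mean is used in Ref.~\cite{pl}. Our contribution is to localize
the argument to a single interface, using Houdayer's cluster flips \cite{ho},
and to extract the low temperature behavior from the Hessian.

The model and its interfaces are defined in \S\ref{model}. In \S\ref{fss} we
explain how bounds in a finite system become bounds on exponents. The theorems
are stated and proved in \S\ref{results} and discussed in \S\ref{disc}.

\section{The Model}
\label{model}

Take a finite connected graph with $N$ sites and $n$ bonds. The Hamiltonian is
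\begin{equation}
{\cal H}=-\sum_e J_eS_e,\qquad S_e=S_iS_j\ \text{ for } e=\{i,j\},
\end{equation}
with $S_i=\pm1$ and independent standard Gaussian $J_e$. We write $\beta=1/T$,
$Z$ for the partition function, $\mu$ for the Gibbs measure, $\tav{\cdots}$
for the thermal average, and $\av{\cdots}$ for the disorder average.
Throughout, $\kappa=\sqrt{2/\pi}$.

Let $C_{xy}=\tav{S_xS_y}$, and let $C'_{xy}$ be the same correlation at
temperature $T'$ with the bonds
\begin{equation}
J'_e=\frac{J_e+g_e\,\D J}{\sqrt{1+\D J^2}},
\end{equation}
where the $g_e$ are independent standard Gaussians. Put $\D T=|T-T'|$. At
$T=0$ the correlations are those of the ground state, which is almost surely
unique up to a global flip.

Label the two systems 1 and 2, and let $Q_{ab}$ be the mean square overlap
between independent replicas drawn from systems $a$ and $b$. For example,
$Q_{12}=N^{-2}\sum_{x,y}\av{C_{xy}C'_{xy}}$. The chaos parameter of
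Ref.~\cite{ny} is $r=Q_{12}/\sqrt{Q_{11}Q_{22}}$. We work with
\begin{equation}
{\cal D}=Q_{11}+Q_{22}-2Q_{12}
=\frac1{N^2}\sum_{x,y}\av{(C_{xy}-C'_{xy})^2}
\le\frac2{N^2}\sum_{x,y}\av{|C_{xy}-C'_{xy}|}.
\label{D}
\end{equation}
Since $Q_{11}+Q_{22}\ge2\sqrt{Q_{11}Q_{22}}$, we have
\begin{equation}
0\le1-r\le\frac{\cal D}{2\sqrt{Q_{11}Q_{22}}}.
\label{r}
\end{equation}

Next we define interfaces. Let $\sigma$ and $\tau$ be two replicas with the
\emph{same} bonds and the same $T>0$. A \emph{cluster} is a maximal connected
set of sites on which $\sigma_i\tau_i$ is constant. A bond joins two different
clusters exactly when $\sigma_e=-\tau_e$. The \emph{interface} $I$ of two
adjacent clusters is the set of all bonds between them. To it we attach a
vector $a_I\in\mathbb R^n$ and an energy $E_I$:
\begin{equation}
(a_I)_e=\sigma_e\,\mathbf 1(e\in I),\qquad E_I=J\cdot a_I .
\end{equation}
Then $|a_I|^2=|I|$ and $\sigma_e-\tau_e=2\sum_I(a_I)_e$.

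Let $I_{xy}$ be the interface between the cluster of $x$ and the cluster of
$y$, with vector $a_{xy}$ and energy $E_{xy}$. If these clusters coincide or
are not adjacent, $I_{xy}$ is empty and $a_{xy}=0$. Finally, let
$\Gamma_{ee'}=\tav{S_eS_{e'}}-\tav{S_e}\tav{S_{e'}}$.

\begin{lemma}
\label{l1}
For every $J$,
\begin{equation}
\Gamma=2\Big\langle\sum_Ia_Ia_I^{\sf T}\Big\rangle,\qquad
\nabla_JC_{xy}=2\beta\tav{\sigma_x\sigma_y\,a_{xy}},\qquad
\partial_\beta C_{xy}=2\tav{\sigma_x\sigma_y\,E_{xy}}.
\label{switch}
\end{equation}
\end{lemma}

\begin{proof}
Flipping a cluster in both replicas leaves the clusters unchanged. It also
preserves $\mu(\sigma)\mu(\tau)$, because $\sigma_e+\tau_e=0$ on the boundary
of the cluster. We may therefore multiply each cluster $A$ by an independent
uniform sign $\epsilon_A$. The vector of the interface between $A$ and $B$ is
then multiplied by $\epsilon_A\epsilon_B$.

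We have
$\Gamma_{ee'}=\frac12\tav{(\sigma_e-\tau_e)(\sigma_{e'}-\tau_{e'})}$, so
$\Gamma=2\langle\sum_{I,I'}a_Ia_{I'}^{\sf T}\rangle$. The terms with $I\ne I'$
vanish when we average over the signs. Likewise
\[
\frac{\partial C_{xy}}{\partial J_e}
=\frac\beta2\tav{(\sigma_x\sigma_y-\tau_x\tau_y)(\sigma_e-\tau_e)}
=2\beta\Big\langle\sigma_x\sigma_y\,
\mathbf 1(\sigma_x\tau_x\ne\sigma_y\tau_y)\sum_I(a_I)_e\Big\rangle .
\]
On the indicated event, $x$ and $y$ lie in different clusters, and only
$I=I_{xy}$ survives the average over signs. The last identity follows because
$C_{xy}$ depends only on the product $\beta J$.
\end{proof}

\section{Finite Size Effects}
\label{fss}

On the two-dimensional torus of side $L$, Ref.~\cite{ny} defines the exponents
through the scaling forms
\begin{equation}
r=\tilde r_J\big(L^{\zeta_J}\D J,\,L^{1/\nu}T\big),\qquad
r=\tilde r_T\big(L^{\zeta_T}\D T,\,L^{1/\nu}T\big),
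\label{scaling}
\end{equation}
with $L^{1/\nu}T$ held fixed, so that $Q_{11}$ and $Q_{22}$ are of order one.

We write $\zeta_J\le z$ if ${\cal D}\to0$ whenever $\D T=0$ and
$\D J\le L^{-z-\eta}$ for some $\eta>0$. The statement $\zeta_T\le z$ is
defined in the same way. These definitions need no scaling hypothesis. By
Eq.~(\ref{r}), they bound the exponents in Eq.~(\ref{scaling}) whenever that
form holds with a nontrivial scaling function.

The finite size quantity that controls both perturbations is
\begin{equation}
s_{xy}(T)=\beta\av{\tav{\sqrt{|I_{xy}|}}},\qquad
{\cal S}(T)=\frac1{N^2}\sum_{x,y}s_{xy}(T).
\label{s}
\end{equation}
In the droplet theory, an interface on the scale of the system is thermally
active with probability of order $TL^{-\theta}$, and it has $L^{d_s}$ bonds.
Hence ${\cal S}\sim L^{d_s/2-\theta}$, which is the Bray--Moore estimate. This
heuristic serves only to interpret $\cal S$, and no proof below uses it.

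\section{Results}
\label{results}

\subsection{The energy of an interface}

To select a class of interfaces, let $w(I,\sigma,\tau)\in[0,1]$ be any weight
that does not depend on $J$. Define
\begin{equation}
M=\Big\langle\sum_Iw\,a_Ia_I^{\sf T}\Big\rangle,\qquad
R=\Tr\frac{\beta^2M}{1+4\beta^2M}.
\label{MR}
\end{equation}
The trace of $M$ is the mean number of bonds in the selected interfaces. Up to
a constant, $R$ counts the eigenvalues of $M$ above $T^2$, with smaller
eigenvalues counted fractionally.

\begin{theorem}
\label{t1}
Let $T>0$, and let $\mathbb E$ denote expectation under the joint law of
$(J,\sigma,\tau)$.

\noindent(a) For every pair $(\sigma,\tau)$, every interface $I$ of that pair,
and every real $\lambda$,
\begin{equation}
\mathbb E(E_I\mid\sigma,\tau)=0,\qquad
\mathbb E(E_I^2\mid\sigma,\tau)\le|I|,\qquad
\mathbb E(e^{\lambda E_I}\mid\sigma,\tau)\le e^{\lambda^2|I|/2}.
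\label{t1a}
\end{equation}
(b) For every weight $w$,
\begin{equation}
\beta^2\av{\Big\langle\sum_Iw\,E_I^2\Big\rangle}\le\av{R}
\le\beta^2\av{\Tr M}.
\label{t1b}
\end{equation}
\end{theorem}

\begin{proof}
Given $(\sigma,\tau)$, the bonds have a density proportional to $e^{-W}$, with
\[
W(J)=\tfrac12|J|^2-\beta\sum_eJ_e(\sigma_e+\tau_e)+2\ln Z(J),\qquad
\nabla^2W=1+2\beta^2\Gamma(J)\ge1.
\]
Let $A$ be one of the two clusters that meet along $I$. Reverse the sign of
$J_e$ on every bond with exactly one end in $A$. This is a gauge
transformation, so $Z$ is unchanged. The linear term of $W$ is also unchanged,
since $\sigma_e+\tau_e=0$ on these bonds. But $E_I$ changes sign, so its
conditional mean is zero.

The Brascamp--Lieb inequality \cite{bl} states that, under a probability
density proportional to $e^{-W}$ with $\nabla^2W>0$, the variance of a smooth
function $f$ is at most the mean of
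$\nabla f^{\sf T}(\nabla^2W)^{-1}\nabla f$. For the linear function
$f=E_I$ it gives
\begin{equation}
\mathbb E(E_I^2\mid\sigma,\tau)\le
\mathbb E\big(a_I^{\sf T}(1+2\beta^2\Gamma)^{-1}a_I\,\big|\,\sigma,\tau\big)
\le|I|.
\label{BL}
\end{equation}
Tilting the density by $e^{\lambda E_I}$ does not change $\nabla^2W$. Hence
$\ln\mathbb E(e^{\lambda E_I}\mid\sigma,\tau)$ has second derivative at most
$|I|$ for every $\lambda$. Its value and slope vanish at $\lambda=0$, which
completes (a).

For (b), multiply the first inequality in Eq.~(\ref{BL}) by $w$, sum over $I$,
and average over $(\sigma,\tau)$. On the right, take the thermal average first,
at fixed $J$. This gives
\[
\av{\Big\langle\sum_Iw\,E_I^2\Big\rangle}
\le\av{\Tr M(1+2\beta^2\Gamma)^{-1}}.
\]
Lemma~\ref{l1} and $w\le1$ imply $\Gamma\ge2M$ as matrices. Inversion reverses
the order of positive definite matrices, and $M\ge0$. The trace is therefore
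at most $\Tr M(1+4\beta^2M)^{-1}=T^2R$. The second inequality in
Eq.~(\ref{t1b}) holds eigenvalue by eigenvalue.
\end{proof}

Theorem~\ref{t1} compares the two perturbations directly. The relative weight
of the replicas is given by $\ln(\mu(\sigma)/\mu(\tau))=2\beta\sum_IE_I$. To
first order, a bond perturbation shifts the term of $I$ by
$2\beta\,\D J\,g\cdot a_I$, whose mean square is exactly
$4\beta^2\D J^2|I|$. A temperature change shifts it by
$\pm2\beta(\D T/T)E_I$, whose mean square is at most
$4\beta^2(\D T/T)^2|I|$. The comparison holds for interfaces of each size and
shape separately.

\subsection{The response of correlations}

Let $M_{xy}$ and $R_{xy}$ be given by Eq.~(\ref{MR}) with the weight that
selects $I_{xy}$ alone. Put $p_{xy}=\tav{\mathbf 1(I_{xy}\ne\emptyset)}$ and
\begin{equation}
\tilde s_{xy}(T)=\beta\sqrt{\av{p_{xy}}\av{R_{xy}}}.
\end{equation}

\begin{theorem}
\label{t2}
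For $T>0$,
\begin{align}
\av{|C_{xy}(J,T)-C_{xy}(J',T)|}&\le2\kappa\,\D J\,s_{xy}(T),\label{t2J}\\
\av{|\partial_TC_{xy}(J,T)|}&\le
2\min\{s_{xy}(T)/T,\ \tilde s_{xy}(T)\}.\label{t2T}
\end{align}
Consequently, if ${\cal S}\le K$ at all temperatures between $T$ and $T'$, then
\begin{equation}
{\cal D}\le4K\big(\D J+|\ln(T'/T)|\big).
\label{t2D}
\end{equation}
\end{theorem}

\begin{proof}
For the bonds we use the standard Gaussian rotation argument \cite{pi}. Set
$J(\phi)=J\cos\phi+g\sin\phi$, so that $J'=J(\arctan\D J)$. For each $\phi$,
the vectors $J(\phi)$ and $dJ(\phi)/d\phi$ are independent standard Gaussians.
Hence
\[
\av{|dC_{xy}/d\phi|}=\kappa\av{|\nabla_JC_{xy}|}\le2\kappa\,s_{xy},
\]
where the inequality uses Lemma~\ref{l1} and $|a_{xy}|=\sqrt{|I_{xy}|}$.
Integrating over $\phi$ gives Eq.~(\ref{t2J}).

For the temperature, Lemma~\ref{l1} gives
$|\partial_TC_{xy}|\le2\beta^2\tav{|E_{xy}|}$. By Theorem~\ref{t1}(a),
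$\mathbb E(|E_{xy}|\mid\sigma,\tau)\le\sqrt{|I_{xy}|}$, which yields the first
bound in Eq.~(\ref{t2T}). By the Cauchy--Schwarz inequality and
Theorem~\ref{t1}(b),
\[
\av{\tav{|E_{xy}|}}^2\le\av{p_{xy}}\av{\tav{E_{xy}^2}}
\le T^2\av{p_{xy}}\av{R_{xy}},
\]
which yields the second. To obtain Eq.~(\ref{t2D}), change the bonds and then
the temperature, integrate Eq.~(\ref{t2T}), and use Eq.~(\ref{D}).
\end{proof}

Thus if ${\cal S}\le L^{z+o(1)}$ uniformly in a fixed interval of positive
temperatures, then $\zeta_J\le z$ and $\zeta_T\le z$ inside that interval.
With the droplet value $z=d_s/2-\theta$, this is the upper half of the
Bray--Moore relation for both perturbations.

\subsection{Explicit exponents}

Let $\operatorname{dist}(x,y)$ be the graph distance, and define
\begin{equation}
\ell_{xy}(T)=\min\{\operatorname{dist}(x,y),\ 1/(\kappa T)\},\qquad
\Lambda(T)=1+\ln(1+8/T^2).
\end{equation}

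\begin{lemma}
\label{l2}
For $T>0$ and every weight $w$,
\begin{equation}
\av{p_{xy}}\le\frac{\kappa T\ell_{xy}}2,\qquad
\av{\Tr M}\le\frac{\kappa nT}2,\qquad
\av{R}\le\frac{\kappa nT\Lambda(T)}8 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tav{S_e}=\tanh u_e$ with $u_e=\beta J_e+h_e$, where $h_e$ does not
depend on $J_e$. The probability density of $u_e$ is therefore at most
$T/\sqrt{2\pi}=\kappa T/2$. The replicas disagree on $e$ with thermal
probability
\[
\pi_e=\tfrac12\operatorname{sech}^2u_e\le2e^{-2|u_e|}.
\]
Since $\int\frac12\operatorname{sech}^2u\,du=1$, we get
$\av{\pi_e}\le\kappa T/2$.

If $I_{xy}$ is not empty, then $\sigma_x\sigma_y\ne\tau_x\tau_y$. This event
has thermal probability $(1-C_{xy}^2)/2\le1/2$, and it forces a disagreement
on some bond of a fixed shortest path from $x$ to $y$. These two facts give
the first bound. The second follows from $M_{ee}\le\pi_e$.

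The function $f(\lambda)=\beta^2\lambda/(1+4\beta^2\lambda)$ is increasing and
concave on $[0,\infty)$. Jensen's inequality, applied to the spectral measure
of $M$ in each coordinate vector, gives
\begin{equation}
R=\Tr f(M)\le\sum_ef(M_{ee})\le\sum_e\min\{\beta^2M_{ee},\tfrac14\}.
\label{diag}
\end{equation}
Therefore
\[
\av{R}\le\frac{\kappa nT}2\int_{-\infty}^\infty
\min\{2\beta^2e^{-2|u|},\tfrac14\}\,du .
\]
The integral equals $\frac14(1+\ln8\beta^2)$ if $8\beta^2\ge1$, and $2\beta^2$
otherwise. In both cases it is at most $\Lambda(T)/4$.
\end{proof}

\begin{theorem}
\label{t3}
On every finite connected graph, for $0\le T\le T'$ and $\D J\ge0$,
\begin{equation}
\av{|C_{xy}-C'_{xy}|}\le\sqrt{n\,\ell_{xy}(T)}
\left(\frac2\pi\,\D J+\frac{\D T}{\sqrt{2\pi}}\sqrt{\Lambda(\D T)+2}\right),
\label{t3a}
\end{equation}
where the last term is zero if $\D T=0$. In particular, on the $L\times L$
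torus,
\begin{equation}
{\cal D}\le2L\sqrt{\min\{L,\,1/(\kappa T)\}}\,
\Big(\D J+\D T\sqrt{\Lambda(\D T)+2}\Big).
\label{t3b}
\end{equation}
In $d$ dimensions, $\zeta_J,\zeta_T\le(d+1)/2$ uniformly in $T\ge0$. If $T$ is
of order $L^{-1/\nu}$, then also $\zeta_J,\zeta_T\le d/2+1/(2\nu)$.
\end{theorem}

\begin{proof}
Suppose first that $T>0$. By the Cauchy--Schwarz inequality and
Lemma~\ref{l2},
\[
s_{xy}\le\beta\sqrt{\av{p_{xy}}\av{\Tr M_{xy}}}
\le\frac\kappa2\sqrt{n\ell_{xy}},\qquad
\tilde s_{xy}\le\frac\kappa4\sqrt{n\ell_{xy}\Lambda}.
\]
Insert these in Theorem~\ref{t2}. The bonds contribute
$\kappa^2\D J\sqrt{n\ell_{xy}(T)}$. Both $\ell_{xy}$ and $\Lambda$ are
nonincreasing in the temperature, so the temperature contributes at most
\[
\frac\kappa2\sqrt{n\ell_{xy}(T)}\int_0^{\D T}\sqrt{\Lambda(t)}\,dt .
\]
Integration by parts gives
\[
\int_0^b\Lambda(t)\,dt=b\Lambda(b)+\int_0^b\frac{16\,dt}{t^2+8}
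\le b\,(\Lambda(b)+2).
\]
One more use of the Cauchy--Schwarz inequality proves Eq.~(\ref{t3a}). The
case $T=0$ follows by bounded convergence, since $C_{xy}$ tends almost surely
to its ground state value.

On the $d$-dimensional torus, $n=dL^d$ and
$\operatorname{dist}(x,y)\le dL/2$. The remaining statements now follow from
Eq.~(\ref{D}).
\end{proof}

The same lemma bounds the heat capacity $\cal C$ at every temperature. Taking
$w=1$ and using Lemma~\ref{l1},
\begin{equation}
{\cal C}=\beta^2\av{J^{\sf T}\Gamma J}\le2\av{R}
\le\tfrac14\kappa\,n\,T\Lambda(T).
\label{heat}
\end{equation}
Up to the logarithm, this is the linear law expected from two-level
excitations. If $\Gamma$ is dropped from Eq.~(\ref{BL}), one obtains only
${\cal C}\le\kappa n/T$, the bound that follows from concavity in $\beta^2$
\cite{chi}. It is the gain of $T^2$ that lets $\D T$, rather than $\D T/T$,
appear in Theorem~\ref{t3}.

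\subsection{Sharpness}

Equation~(\ref{t3a}) cannot be improved on general graphs, apart from the
logarithm. Let $x$ and $y$ be the ends of an open chain of $n$ bonds, so that
$C_{xy}=\prod_e\tanh\beta J_e$. For a bond perturbation at $T=0$,
\[
\av{|C_{xy}-C'_{xy}|}=1-\Big(1-\frac2\pi\arctan\D J\Big)^n .
\]
The initial slope is $2n/\pi$, exactly the value in Eq.~(\ref{t3a}). For a
temperature change from $0$ to $\D T$, the left side equals
$1-\av{|\tanh(J_e/\D T)|}^n$, with initial slope $n\kappa\ln2$.

On every graph, the quantity $s_{xy}$ becomes the exact bond response as
$T\to0$.

\begin{proposition}
\label{p1}
On a fixed graph,
\[
\lim_{T\to0}2\kappa\,s_{xy}(T)=
\lim_{\D J\to0}\frac{\av{|C_{xy}(J,0)-C_{xy}(J',0)|}}{\D J}.
\]
\end{proposition}

\begin{proof}
The ground state value of $S_xS_y$ changes across a surface made of finitely
many pieces of hyperplanes through the origin. Let $\cal A$ be the integral of
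the Gaussian density over this surface. The path $J(\phi)$ crosses the surface
at mean rate $\kappa\cal A$, and each crossing changes $C_{xy}$ by $2$. Two
crossings within a small angle $\phi$ involve two distinct hyperplanes, so
they have probability $O(\phi^2)$. The right side is therefore
$2\kappa\cal A$.

For the left side, fix $(\sigma,\tau)$ with $I_{xy}\ne\emptyset$, and put
$a=\sum_Ia_I$. Write $J=J_0+Tua/|a|^2$ with $J_0\perp a$. Then
$\beta\,dJ=du\,dJ_0/|a|$ and $\mu(\sigma)\mu(\tau)\le e^{-2|u|}$, so dominated
convergence applies as $T\to0$.

For almost every $J_0$ there are two possibilities. If some configuration has
lower energy than $\sigma$ and $\tau$, then $\mu(\sigma)\mu(\tau)\to0$.
Otherwise $\pm\sigma$ and $\pm\tau$ are the only ground states, and
$\mu(\sigma)\mu(\tau)\to\frac1{16}\operatorname{sech}^2u$. In the second case
there are just two clusters, because flipping any cluster produces another
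ground state. Thus $\sqrt{|I_{xy}|}=|a|$, which cancels the factor $1/|a|$.
Each piece of the surface arises from eight ordered pairs, and
$8\int\frac1{16}\operatorname{sech}^2u\,du=1$. Hence $s_{xy}\to\cal A$.
\end{proof}

\section{Discussion}
\label{disc}

We have proved the cancellation that the droplet theory assumes for
temperature changes, in the form of an upper bound valid on every graph. It
follows that the quantity which gives the bond response at zero temperature
also limits the temperature response. Theorem~\ref{t1} gives a precise form to
the observation of Ref.~\cite{ny} that temperature is the weaker perturbation.

In two dimensions, Theorem~\ref{t3} and Chatterjee's theorem \cite{ch} place
the ground state exponent in the range
\[
\tfrac12\le\zeta_J\le\tfrac32 .
\]
In the critical region the upper bound $1+1/(2\nu)$ holds for both exponents.
Taking $\nu=-1/\theta\approx3.58$, as numerical work supports \cite{kw,hh},
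this is $1.14$, to be compared with the predicted $0.916$. At fixed $T>0$ the
bound is $d/2$, a value that a relative entropy estimate also gives. The
content of Theorem~\ref{t3} is its behavior as $T\to0$.

In the critical region, Eq.~(\ref{t2D}) controls $\D T/T$, and so it loses a
factor of $T$. The second bound in Eq.~(\ref{t2T}) shows when this factor can
be recovered. Suppose that the sum in Eq.~(\ref{diag}) is of order $L^{d_s}$,
as it is if thermal fluctuations do not smear the interface over many more
bonds. Then $\tilde s_{xy}$ is at most of order $L^{d_s/2}/T$, the droplet
value of $s_{xy}$. If only $TL^{d_s}$ modes of the interface are thermally
active, $R_{xy}$ is smaller by a further factor of $T$. This reproduces the
$\sqrt T$ amplitude of Ref.~\cite{abm}. We have not proved either geometric
statement.

Two steps separate these results from a proof that $\zeta_T=\zeta_J$. One
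needs to know that Eq.~(\ref{t2J}) is of the right order in large systems,
since Proposition~\ref{p1} holds only at fixed size. One also needs a matching
lower bound for temperature. Neither is established here.

\begin{thebibliography}{99}
\bibitem{bm} A.~J. Bray and M.~A. Moore, Phys. Rev. Lett. {\bf 58}, 57 (1987).
\bibitem{fh} D.~S. Fisher and D.~A. Huse, Phys. Rev. B {\bf 38}, 386 (1988).
\bibitem{kw} H. Khoshbakht and M. Weigel, \emph{Domain-wall excitations in the
two-dimensional Ising spin glass}, arXiv:1710.01670.
\bibitem{ny} M. Ney-Nifle and A.~P. Young, \emph{Chaos in a two-dimensional
Ising spin glass}, arXiv:cond-mat/9703076.
\bibitem{abm} T. Aspelmeier, A.~J. Bray and M.~A. Moore, \emph{Why temperature
chaos in spin glasses is hard to observe}, arXiv:cond-mat/0207300.
\bibitem{ch} S. Chatterjee, \emph{Spin glass phase at zero temperature in the
Edwards--Anderson model}, arXiv:2301.04112.
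\bibitem{cks} W.-K. Chen, H. Kim and A. Sen, \emph{Disorder chaos in
short-range, diluted, and L\'evy spin glasses}, arXiv:2404.09409.
\bibitem{bg} M. Basu Roy Chowdhury and S. Ganguly, \emph{Spectral properties
of the zero temperature Edwards--Anderson model}, arXiv:2507.10507.
\bibitem{al} P.~M. Aronow and P. Lopatto, \emph{Quantitative Parisi formulas
and fluctuations in the Sherrington--Kirkpatrick model}, arXiv:2609.09103.
\bibitem{bmo} J. Boursier and J.-C. Mourrat, \emph{Free energy of non-convex
multi-species Ising spin glasses with external fields}, arXiv:2610.18350.
\bibitem{chi} H.-B. Chen, F.-H. Ho and V. Issa, \emph{Free energy of
non-convex vector spin glasses}, arXiv:2610.18744.
\bibitem{pl} \emph{Phase transitions in 1D spin glass models with power law
interactions with and without a random field}, arXiv:2612.43423, Lemma 6.
\bibitem{ho} J. Houdayer, Eur. Phys. J. B {\bf 22}, 479 (2001).
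\bibitem{bl} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal. {\bf 22}, 366
(1976), Theorem 4.1.
\bibitem{pi} G. Pisier, in \emph{Probability and Analysis}, Lecture Notes in
Mathematics {\bf 1206}, 167 (Springer, 1986).
\bibitem{hh} J. Houdayer and A.~K. Hartmann, \emph{Low-temperature behavior of
two-dimensional Gaussian Ising spin glasses}, arXiv:cond-mat/0402036.
\end{thebibliography}

\end{document}
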